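\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{Optimal spectral stability estimates for elliptic operators under singular domain transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compare the Dirichlet or Neumann realizations of a uniformly elliptic operator on two domains related by a locally bi-Lipschitz map. We prove explicit inequalities for the eigenvalues and for powers of the resolvent. They involve only the distortion of the map and the eigenfunctions of one of the two operators, and they require no regularity of the eigenfunctions. In the eigenvalue inequality the constant and the critical power of the distortion are sharp. As applications, we find the optimal rates of convergence, in terms of Lebesgue measure, for eigenvalues, eigenfunctions and resolvent powers on smooth and Lipschitz domains. We also find the exact rate for the truncation of an outward power cusp of any order.
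\end{abstract}

\noindent{\bf Keywords:} spectral stability, domain perturbation, trace inequalities, cusps.

\smallskip
\noindent{\bf Mathematics Subject Classification:} 35J25, 35P15, 47A55, 47B10.

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain and let $\phi,\tilde\phi$ be locally bi-Lipschitz maps on $\Omega$. Denote by $L$ and $\tilde L$ the operator $-\operatorname{div}(A\nabla\,\cdot\,)$ on $\phi(\Omega)$ and on $\tilde\phi(\Omega)$, both with Dirichlet or both with Neumann boundary conditions. Let $R$ and $\tilde R$ be $(L+1)^{-1}$ and $(\tilde L+1)^{-1}$, transported to a common Hilbert space, and let $r_n$, $\tilde r_n$ be their eigenvalues in non-increasing order.

Building on \cite{BBL}, Barbatis and Lamberti \cite[Theorem 5]{BL} proved the Hilbert--Schmidt estimate
\begin{equation}\label{old}
\|\tilde R^k-R^k\|_{\cC^2}\le c\,(1+\delta_s)\,\delta_{2q},\qquad q=\frac{q_0}{q_0-2},
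\end{equation}
for large $k$ and $s$. Here $\delta_s$ is an $L^s$ measure of the vicinity of $\phi$ and $\tilde\phi$, recalled in \eqref{delta}. They assume that the maps are globally bi-Lipschitz, and that the eigenfunctions of three operators (the two given ones and an auxiliary one) obey $L^{q_0}$ bounds. For two Lipschitz domains whose symmetric difference has measure $m$, estimate \eqref{old} gives the rate $m^{1/2-1/q_0}$. The sharp exponent for a single eigenvalue is twice as large, and they suggested that a variant of their method might reach it.

Our main result, Theorem \ref{main}, consists of the inequalities
\begin{align}
\sum_n|\tilde r_n^{\,p}-r_n^p|&\le\cE_p\big[\tfrac12(t^{-2p}-1)_++p(t-1)_+\big],\label{i1}\\
\|\tilde R^{p/2}-R^{p/2}\|_{\cC^2}^2&\le\cE_p\big[\tfrac12(t^{-2p}-1)+p(t-1)\big].\label{i2}
\end{align}
The quantity $\cE_p[f]$ is the integral of $f(\text{distortion})$ against the eigenfunctions of $L$ and their gradients, weighted by $r_n^p$; see \eqref{E}. The only spectral hypothesis is $\sum r_n^p<\infty$. Nothing is assumed about the spectrum or the eigenfunctions of $\tilde L$, and the maps may be singular. The function in \eqref{i1} vanishes to first order at $t=1$, while that in \eqref{i2} vanishes to second order. This is why the exponent doubles for eigenvalues. The price for the absence of hypotheses is the power $t^{-2p}$, and such a power is unavoidable (Remark \ref{sharp}). If the hypotheses of \cite{BL} are kept, \eqref{old} holds without the factor $1+\delta_s$ (Proposition \ref{sym}).

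We then determine how far the exponent $1/2-1/q_0$ can be raised (Theorems \ref{lip} and \ref{opt}). For eigenvalue sums it becomes $1-2/q_0$. For eigenfunctions and resolvent powers the answer depends on the class of domains. For the Laplacian on general Lipschitz domains, the exponents $1/4$ ($N=2$) and $1/6$ ($N\ge3$) that follow from \cite{BL} double to $1/2$ and $1/3$. For $C^{1,1}$ domains the exponent $1/2$ does not double. It is already optimal for Neumann conditions, and the optimal Dirichlet exponent is $(N+4)/(2N+2)$ for $N\ge3$.

Finally, \cite[Theorem 16]{BL} gives a rate with exponent below $1/2$ for the truncation of a cusp of order $\alpha>1-N/15$. Theorem \ref{cusp} gives matching upper and lower bounds for all $0<\alpha<1$, with an exponent that grows linearly in $p$.

The exponent $1-2/q_0$ for a \emph{fixed} eigenvalue, and its sharpness, are due to Burenkov and Lamberti \cite{BuL1,BuL2,BuL3}. The work closest to ours is that of Kozlov \cite{K}. He obtains this exponent for a fixed Dirichlet eigenvalue and uniformly Lipschitz perturbations, using only the eigenfunctions of the reference domain; see \cite{KT} for Neumann problems. Bisterzo, Ognibene, Roychowdhury and Siclari \cite{BORS} expand a fixed eigenvalue in a very general setting, assuming that the spectra converge. In contrast, \eqref{i1} and \eqref{i2} are non-asymptotic and control the whole spectrum, and convergence is part of the conclusion. Other estimates for solutions, eigenfunctions or eigenvalues on rough domains are given in \cite{BF,F,LMS,SS}. To our knowledge they do not include the optimal $L^2$ rates found here.

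Our main tool is the Araki--Lieb--Thirring inequality \cite{A,LT}. Spectral zeta functions were compared under conformal maps by Laugesen and Morpurgo \cite{LM}. In the applications we also use the classical duality argument of Aubin and Nitsche and exponential weights of Agmon type.

Section \ref{s2} describes the setting. The general inequalities are proved in Section \ref{s3} and applied in Section \ref{s4}.

\section{Operators and singular transformations}\label{s2}

All functions are real valued. The matrix function $A$ on $\R^N$ is measurable, symmetric, bounded and uniformly positive definite. As in \cite{BL}, $\Phi(\Omega)$ is the set of homeomorphisms of $\Omega$ onto bounded domains that are locally Lipschitz together with their inverses. For $\phi\in\Phi(\Omega)$, the operator $L$ is defined by the form $\int A\nabla v\cdot\nabla v$ on $W^{1,2}_0(\phi(\Omega))$ or on $W^{1,2}(\phi(\Omega))$. Put
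\[
g=|\det\nabla\phi|,\qquad a=(\nabla\phi)^{-1}A(\phi)(\nabla\phi)^{-t},\qquad T=a^{1/2}\nabla .
\]
Composition with $\phi$ turns $L$ into the operator $H=T^*T$ on $\cH=L^2(\Omega,g\,dx)$. We call its form domain $\cV$. In Sections \ref{s2} and \ref{s3}, inner products and $L^q$ norms refer to the measure $g\,dx$, and $\|\cdot\|$ is the $L^2$ norm.

Objects attached to a second map $\tilde\phi$ carry a tilde. The distortion is described by
\[
w=(g/\tilde g)^{1/2},\qquad S=w^{-2}a^{-1/2}\tilde a\,a^{-1/2},
\]
and the measure of vicinity used in \cite{BL} is
\begin{equation}\label{delta}
\delta_s=\|w-1\|_{L^s}+\|w^{-1}-1\|_{L^s}+\|(S^{1/2}-S^{-1/2})a^{1/2}\|_{L^s}+\|(S-I)a^{1/2}\|_{L^s}.
\end{equation}
We write $\cT u=(Tu,u)$, and $\cS=S\oplus w^{-2}$ for the corresponding matrix function of order $N+1$. Then $\cV$ and $\tilde\cV$ are Hilbert spaces with norms $\|\cT u\|$ and $\|\cS^{1/2}\cT u\|$. Define $j:\cV\to\cH$ by $ju=u$, and $\tilde\jmath:\tilde\cV\to\cH$ by $\tilde\jmath u=w^{-1}u$. The resolvents to be compared are
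\[
R=(H+1)^{-1}=jj^*,\qquad \tilde R=(w^{-1}\tilde Hw+1)^{-1}=\tilde\jmath\,\tilde\jmath^{\,*}.
\]
We assume that $R$ is compact. Let $\psi_n$ be an orthonormal basis of eigenfunctions of $H$, with eigenvalues $\lambda_n=r_n^{-1}-1$. The fields $\chi_n=r_n^{1/2}\cT\psi_n$ are orthonormal in $\cH^{N+1}$, and
\begin{equation}\label{weak}
\ip{\cT v}{\chi_n}=r_n^{-1/2}\ip{v}{\psi_n},\qquad v\in\cV .
\end{equation}

For singular maps $\cV$ and $\tilde\cV$ may differ, so a qualitative compatibility condition is needed.

\begin{definition}
The pair $(\phi,\tilde\phi)$ is \emph{admissible} if $\cV\cap\tilde\cV$ is dense in $\tilde\cV$, and every $\psi_n$ with $\|\cS^{1/2}\cT\psi_n\|<\infty$ belongs to $\tilde\cV$.
\end{definition}

\begin{lemma}
Let $\vartheta=\tilde\phi\circ\phi^{-1}$. The pair is admissible in each of the following cases.
\begin{itemize}
\item[(a)] The gradients of $\vartheta$ and $\vartheta^{-1}$ are bounded.
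\item[(b)] The conditions are Dirichlet and the eigenfunctions of $L$ tend to zero at the boundary, as they do when $\phi(\Omega)$ is Lipschitz. Here $\tilde\phi\in\Phi(\Omega)$ is arbitrary.
\item[(c)] The conditions are Neumann, $\tilde\phi(\Omega)$ has a continuous boundary, and $\nabla\vartheta\in L^2(\phi(\Omega))$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), $\cV=\tilde\cV$. In case (b), the compactly supported $W^{1,2}$ functions lie in both spaces and are dense in $\tilde\cV$. They include $(|\psi_n|-\epsilon)_+\operatorname{sgn}\psi_n$. If $\|\cS^{1/2}\cT\psi_n\|<\infty$, these truncations tend to $\psi_n$ in that norm by dominated convergence. In case (c), $\tilde\cV$ contains every $W^{1,2}_{loc}$ function of finite norm. The functions $v\circ\tilde\phi$, $v\in C_c^\infty(\R^N)$, are dense in $\tilde\cV$, and they belong to $\cV$ by the chain rule.
\end{proof}

\section{Stability estimates}\label{s3}

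We use the Schatten classes $\cC^s$ and their H\"older inequality \cite{Si}. The Araki--Lieb--Thirring inequality \cite{A,LT} states that, for bounded operators $K,B\ge0$ and $s\ge1$,
\begin{equation}\label{ALT}
\tr(K^{1/2}BK^{1/2})^s\le\tr(K^{s/2}B^sK^{s/2}).
\end{equation}

\begin{lemma}\label{alt}
Let $(u_n)$ be orthonormal in $\cH^d$, let $B$ be a measurable, symmetric, positive matrix function, and let $p\ge1$. If $\sum r_n^p\ip{B^{2p}u_n}{u_n}<\infty$, then $Xc=B^{1/2}\sum r_n^{1/4}c_nu_n$ defines an operator $X:\ell^2\to\cH^d$, and
\[
\|X\|_{\cC^{4p}}^{4p}\le\sum_n r_n^p\ip{B^{2p}u_n}{u_n}.
\]
\end{lemma}

\begin{proof}
If $B$ is bounded, apply \eqref{ALT} with $s=2p$ and $K=\sum r_n^{1/2}\ip{\cdot}{u_n}u_n$. The non-zero eigenvalues of $K^{1/2}BK^{1/2}$ are those of $X^*X$. In general, the operators $X_i$ built from $\min(B,i)$ satisfy the bound. By monotone and dominated convergence, $X$ is bounded and $X_i\to X$ strongly. Schatten norms are lower semicontinuous under strong convergence.
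\end{proof}

For a function $f$ on $]0,\infty[$ we set
\begin{equation}\label{E}
\cE_p[f]=\sum_n r_n^p\big(\ip{f(\cS)\chi_n}{\chi_n}+\ip{f(w^2)\psi_n}{\psi_n}\big).
\end{equation}
In particular $\cE_p[1]=2\sum r_n^p$. We shall use the two non-negative functions
\[
\xi_p(t)=\tfrac12(t^{-2p}-1)_++p(t-1)_+,\qquad \zeta_p(t)=\tfrac12(t^{-2p}-1)+p(t-1).
\]
When $\sum r_n^p<\infty$, the quantities $\cE_p[\xi_p]$, $\cE_p[\zeta_p]$ and $\cE_p[t+t^{-2p}]$ are either all finite or all infinite.

\begin{theorem}[stability of eigenvalues and resolvents]\label{main}
Let $(\phi,\tilde\phi)$ be admissible, let $p\ge1$, and suppose that $\sum r_n^p<\infty$ and $\cE_p[\xi_p]<\infty$. Then $\tilde L$ has compact resolvent and
\begin{equation}\label{m1}
\sum_n|\tilde r_n^{\,p}-r_n^p|\le\cE_p[\xi_p].
\end{equation}
If $p\ge2$, then also
\begin{equation}\label{m2}
\|\tilde R^{p/2}-R^{p/2}\|_{\cC^2}^2\le\cE_p[\zeta_p].
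\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: upper bounds.} Let $\theta(t)$ be either $t^{-1}$ or $\max(t^{-1},1)$. Put $B=\theta(\cS)$, $b=\theta(w^2)$ and
\[
Xc=B^{1/2}\sum_n r_n^{1/4}c_n\chi_n,\qquad Yc=b^{1/2}\sum_n r_n^{1/4}c_n\psi_n .
\]
H\"older's inequality and Lemma \ref{alt} give
\begin{equation}\label{XY}
\|YX^*\|_{\cC^{2p}}^{2p}\le\tfrac12\big(\|X\|_{\cC^{4p}}^{4p}+\|Y\|_{\cC^{4p}}^{4p}\big)\le\tfrac12\cE_p[\theta^{2p}].
\end{equation}
Let $v\in\cV$ with $\|B^{-1/2}\cT v\|<\infty$. By \eqref{weak}, the $n$th entry of $X^*B^{-1/2}\cT v$ is $r_n^{-1/4}\ip v{\psi_n}$. Hence
\begin{equation}\label{fac}
b^{1/2}v=YX^*B^{-1/2}\cT v .
\end{equation}
Consequently, on $\cV\cap\tilde\cV$ and by density on $\tilde\cV$,
\[
\tilde\jmath=(w^{-1}b^{-1/2})\;YX^*\;(B^{-1/2}\cS^{-1/2})\;\cS^{1/2}\cT .
\]
All factors other than $YX^*$ are contractions. So $\tilde\jmath$ is compact, and $\tilde r_n^{1/2}$ is at most the $n$th singular value of $YX^*$. The first choice of $\theta$ yields
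\begin{equation}\label{u1}
\tr\tilde R^p\le\tfrac12\cE_p[t^{-2p}].
\end{equation}
For the second choice, \eqref{fac} also gives $j=b^{-1/2}YX^*B^{-1/2}\cT$ with contractive outer factors. Thus $r_n^{1/2}$ obeys the same bound, and
\begin{equation}\label{u2}
\sum_n\max(r_n,\tilde r_n)^p\le\sum_n r_n^p+\tfrac12\cE_p[(t^{-2p}-1)_+].
\end{equation}

\emph{Step 2: lower bounds.} Now let $\theta(t)$ be either $t$ or $\max(t,1)$, and again put $B=\theta(\cS)$, $b=\theta(w^2)$. Let $\cV'$ be $\tilde\cV$ in the first case and $\cV\cap\tilde\cV$ in the second. With the norm $\|B^{1/2}\cT v\|$ it is a Hilbert space, and it contains every $\psi_n$ by admissibility. Define $j':\cV'\to\cH$ by $j'v=b^{-1/2}v$, and let $R'=j'j'^*$. Set
\[
y_n=\ip{B\chi_n}{\chi_n},\qquad z_n=\ip{b\psi_n}{\psi_n}.
\]
By Jensen's inequality and the Cauchy--Schwarz inequality in $\cV'$,
\[
z_n^{-1}\le\ip{j'\psi_n}{\psi_n}^2\le\|\psi_n\|_{\cV'}^2\,\|j'^*\psi_n\|_{\cV'}^2=r_n^{-1}y_n\ip{R'\psi_n}{\psi_n}.
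\]
For $k\ge1$, Jensen's inequality for the spectral measure of $R'$ and the bound $x^{-k}\ge1-k\log x$ give
\begin{equation}\label{low}
\ip{R'^k\psi_n}{\psi_n}\ge r_n^k(y_nz_n)^{-k}\ge r_n^k\big(1-k(y_n-1)-k(z_n-1)\big).
\end{equation}

\emph{Step 3: conclusion.} For $\theta=\max(t,1)$, the map $j'$ is obtained from $j$, and also from $\tilde\jmath$, by composition with contractions. So the $n$th eigenvalue of $R'$ is at most $\min(r_n,\tilde r_n)$. Summing \eqref{low} with $k=p$ we get
\[
\sum_n\min(r_n,\tilde r_n)^p\ge\sum_n r_n^p-p\,\cE_p[(t-1)_+].
\]
Subtracting this from \eqref{u2} proves \eqref{m1}.

For $\theta=t$ we have $R'=\tilde R$. Take $k=p/2$ in \eqref{low}, multiply by $r_n^k$ and sum:
\[
\tr(R^k\tilde R^k)\ge\sum_n r_n^p-\tfrac p2\,\cE_p[t-1].
\]
Insert this and \eqref{u1} in $\|\tilde R^k-R^k\|_{\cC^2}^2=\tr\tilde R^p+\tr R^p-2\tr(R^k\tilde R^k)$ to obtain \eqref{m2}.
\end{proof}

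Estimates for resolvent powers imply estimates for eigenfunctions. Let $P$ be an eigenprojection of $R$, and let $\tilde P$ project onto the eigenfunctions of $\tilde R$ with the same indices. Then $\|P-\tilde P\|\le c\|\tilde R^k-R^k\|$ when the right-hand side is small, where $c$ depends only on the rank of $P$ and the spectral gap \cite[Lemma 7]{BL}. We shall not restate this consequence each time.

\begin{remark}[sharpness]\label{sharp}
(a) \emph{The constant $1$ in \eqref{m1} cannot be lowered.} Take the Dirichlet Laplacian on a planar disc and dilate by $1+\epsilon$. Then $S=I$ and $w^{-2}=(1+\epsilon)^2$. Up to $o(\epsilon)$, the two sides of \eqref{m1} are $2p\epsilon\sum r_n^p(1-r_n)$ and $2p\epsilon\sum r_n^p(1+r_n)$. Their ratio tends to $1$ as the radius tends to $0$.

(b) \emph{The critical power of the distortion is $N$.} Take the Neumann Laplacian on the unit cube, with $\phi=\mathrm{Id}$. Inequality \eqref{m1} applies whenever $2p>N$. We claim that it fails, with any constant, if $t^{-2p}$ is replaced by $t^{-s}$ with $1\le s<N$.

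Cut off a corner $E$ of height $\epsilon$ by a hyperplane orthogonal to the diagonal. Let $\tilde\phi$ stretch $E$ along the diagonal by the factor $\ell/\epsilon$ and fix the rest of the cube. On $E$ the eigenvalues of $\cS$ and $w^2$ are $(\ell/\epsilon)^{\pm1}$. The functions $\psi_n$ and $\chi_n$ are uniformly bounded. So for fixed $\ell$ the modified right-hand side is $O(\epsilon^{N-s})$.

On the other hand, $\tilde\phi(E)$ is a pyramid of height $\ell$. Two test functions of the height with disjoint supports in it give $\tilde\lambda_2\le c\ell^{-2}$, uniformly in $\epsilon$. For large $\ell$, therefore, $\tilde r_2-r_2$ stays away from $0$. Since also $\delta_s\to0$, no estimate by $\delta_s$ alone with $s<N$ can hold without hypotheses on $\tilde L$.
\end{remark}

To compare Theorem \ref{main} with \eqref{old}, we recall the hypotheses of \cite{BL}, written with $\lambda_n+1$ in place of $\lambda_n$. Let $q_0\in\,]2,\infty]$ and $\gamma,\sigma,C>0$. An operator has property (P1) if
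\[
r_n\le Cn^{-1/\sigma},\qquad\|\psi_n\|_{L^{q_0}}\le Cr_n^{-\gamma}.
\]
It has property (P) if in addition $\|\nabla\psi_n\|_{L^{q_0}}\le Cr_n^{-\gamma-1/2}$. From now on $q=q_0/(q_0-2)$.

\begin{corollary}\label{cor}
Let $H$ have property {\rm(P)} and let $p>\sigma+2\gamma$. For every $f\ge0$,
\begin{equation}\label{hol}
\cE_p[f]\le c\big(\|a^{1/2}f(S)a^{1/2}\|_{L^q}+\|f(w^2)+f(w^{-2})\|_{L^q}\big).
\end{equation}
In particular, if $p\ge2$, $\phi=\mathrm{Id}$ and the pair is admissible, then
\[
\sum_n|\tilde r_n^{\,p}-r_n^p|\le c\big(\delta_q+\delta_{4pq}^{4p}\big),\qquad
\|\tilde R^{p/2}-R^{p/2}\|_{\cC^2}\le c\big(\delta_{2q}+\delta_{4pq}^{2p}\big),
\]
with $c$ independent of $\tilde\phi$.
\end{corollary}

\begin{proof}
Estimate \eqref{hol} follows from H\"older's inequality, since $\sum r_n^{p-2\gamma}<\infty$. With $\tau=|t^{1/2}-t^{-1/2}|$ we have $\xi_p\le c(\tau+\tau^{4p})$ and $\zeta_p\le c(\tau^2+\tau^{4p})$. For $\phi=\mathrm{Id}$, the matrix $a=A$ is bounded above and below. Now apply Theorem \ref{main}.
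\end{proof}

When information on the other operators is available, the high powers can be dispensed with.

\begin{proposition}\label{sym}
Assume the hypotheses of {\rm\cite[Theorem 5]{BL}}: $\phi$ and $\tilde\phi$ are bi-Lipschitz, $H$ and $\hat H=T^*ST$ have property {\rm(P)}, and $w^{-1}\tilde Hw=w\hat Hw$ has property {\rm(P1)}. Then $\|\tilde R^k-R^k\|_{\cC^2}\le c\,\delta_{2q}$ for $2k>\sigma+2\gamma+3$, with $c=c(k,\sigma,\gamma,C)$.
\end{proposition}

\begin{proof}
Let $R_1,R_2$ be positive compact operators. Expanding in their eigenbases and using $|x^k-y^k|\le k|x-y|\max(x,y)^{k-1}$, we find
\begin{equation}\label{two}
\|R_1^k-R_2^k\|_{\cC^2}^2\le k^2\sum_{i=1}^2\|(R_1-R_2)R_i^{k-1}\|_{\cC^2}^2 .
\end{equation}
Put $\hat R=(\hat H+1)^{-1}$, and let $\psi,\hat\psi,\tilde\psi$ be eigenfunctions of $R,\hat R,\tilde R$ with eigenvalues $r,\hat r,\tilde r$. The function $z=(\hat R-R)\psi$ satisfies $\ip{STz}{Tz}+\|z\|^2=r\ip{(I-S)T\psi}{Tz}$. From this and the analogous identity for $\hat\psi$,
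\[
\|(\hat R-R)\psi\|\le\|(S^{1/2}-S^{-1/2})T\psi\|,\qquad\|(\hat R-R)\hat\psi\|\le\|(S-I)T\hat\psi\|.
\]
Applying $w\hat Hw+1$ to $w^{-1}\hat\psi$ gives
\[
(\hat R-\tilde R)\hat\psi=\hat r(1-w^{-1})\hat\psi+\tilde R\big[(1-\hat r)(w-1)\hat\psi+\hat r(w^{-1}-1)\hat\psi\big].
\]
Hence $\|(\hat R-\tilde R)\hat\psi\|\le2\|(w-w^{-1})\hat\psi\|$. The same bound holds for $\tilde\psi$, by exchanging $w$ and $w^{-1}$. By H\"older's inequality, each of these four norms is at most $c\,\delta_{2q}$ times the corresponding eigenvalue to the power $-\gamma-1/2$. It remains to apply \eqref{two} to the pairs $(R,\hat R)$ and $(\hat R,\tilde R)$.
\end{proof}

\section{Applications}\label{s4}

In this section $\phi=\mathrm{Id}$. We denote by $\cR$ and $\tilde\cR$ the operators $(L+1)^{-1}$ and $(\tilde L+1)^{-1}$, extended by zero to $L^2(\R^N)$. Eigenfunctions are also extended by zero. These objects do not depend on the choice of a map.

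\subsection{Smooth and Lipschitz domains}

We consider the perturbations of \cite[Theorem 11]{BL}. Let $V=W\times\,]z_0,z_1[$, where $W\subset\R^{N-1}$ is bounded, open and convex, and let $\rho>0$. Let $\Omega$ and $\tilde\Omega$ be bounded Lipschitz domains that coincide outside $\{x\in V:\operatorname{dist}(x,\partial V)>\rho\}$. Inside $V$ they are the subgraphs of Lipschitz functions $\omega,\tilde\omega:W\to[z_0+\rho,z_1]$. Put
\[
h=|\omega-\tilde\omega|,\qquad m=|\Omega\vartriangle\tilde\Omega|=\int_Wh\,d\bar x .
\]
Constants may depend on $\Omega,A,V,\rho$, on the exponents and on the number $M$ below, but not on $\tilde\Omega$.

We use the following known facts about $L$, valid for both boundary conditions.
\begin{itemize}
\item[(F1)] $r_n\le cn^{-2/N}$ and $\|\psi_n\|_{L^\infty}\le cr_n^{-N/4}$ \cite{D}. Property (P) holds for some $q_0>2$ \cite[Theorem 9]{BL}, and $R$ maps $L^2$ into $W^{1,q_1}$ for some $q_1>2$ \cite{Gro}.
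\item[(F2)] If $\Omega$ is of class $C^{1,1}$ and $A$ is Lipschitz, then (P) holds with $q_0=\infty$ \cite[Theorem 9]{BL}, and $R$ maps $L^2$ into $W^{2,2}$ \cite{Gr}.
\item[(F3)] If $A=I$, there is $q_0>3$, with $q_0>4$ for $N=2$, such that $R$ maps $(W^{1,s'})^*$ into $W^{1,s}$ for $2\le s\le q_0$ \cite{JK,Ge}. Hence (P) holds with this $q_0$, and one may take $q_1=\min(q_0,2N/(N-2))$.
\item[(F4)] If $A=I$ and $0<s<1/2$, then $R$ maps $L^2$ into $H^{1+s}$ \cite{Sa}. By Hardy's inequality \cite[\S1.4.4]{Gr}, $\|d^{-s}\cT Rf\|\le c\|f\|$, where $d$ is the distance to the boundary. This constant depends only on $s$ and on the Lipschitz character of the domain.
\end{itemize}

\begin{theorem}\label{lip}
Let $L$ have property {\rm(P)} with exponent $q_0$, and let $p$ and the integer $k$ be large enough.

{\rm(i)} With a constant independent of the Lipschitz norm of $\tilde\omega$,
\[
\sum_n|\tilde r_n^{\,p}-r_n^p|\le c\Big(\int_Wh\,(1+|\nabla\tilde\omega|)^{4pq}\,d\bar x\Big)^{1-2/q_0}.
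\]
In particular, if $|\nabla\tilde\omega|\le M$, the sum is at most $c\,m^{1-2/q_0}$.

{\rm(ii)} Let $|\nabla\tilde\omega|\le M$, and let $R$ map $L^2$ into $W^{1,q_1}$, where $0<\frac12-\frac1{q_1}\le\frac1N$. Then $\|\tilde\cR^k-\cR^k\|_{\cC^1}\le c\,m^\beta$. Here $\beta=1-\frac1{q_0}-\frac1{q_1}$ for Dirichlet conditions, and $\beta=\min\big(\frac12,1-\frac1{q_0}-\frac1{q_1}\big)$ for Neumann conditions.

{\rm(iii)} Let $|\nabla\tilde\omega|\le M$, and consider the following cases:
{\rm(a)} $A=I$;
{\rm(b)} $\Omega$ is of class $C^{1,1}$ and $A$ is Lipschitz;
{\rm(c)} as in {\rm(b)}, and the $C^{1,1}$ norms of $\omega$ and $\tilde\omega$ are at most $M$.
Up to a constant factor, the following bounds hold.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
&\sum|\tilde r_n^{\,p}-r_n^p|&\multicolumn{2}{c}{\|\tilde\cR^k-\cR^k\|_{\cC^1}}\\
&&\text{\rm Dirichlet}&\text{\rm Neumann}\\\hline
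\text{\rm(a)},\ N=2&m^{1/2}&m^{1/2}&m^{1/2}\\
\text{\rm(a)},\ N\ge3&m^{1/3}&m^{1/3}&m^{1/3}\\
\text{\rm(b), (c)},\ N=2&m&m\sqrt{\log(e+1/m)}&m^{1/2}\\
\text{\rm(b)},\ N\ge3&m&m^{1/2+1/N}&m^{1/2}\\
\text{\rm(c)},\ N\ge3&m&m^{(N+4)/(2N+2)}&m^{1/2}
\end{array}
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the map.} We use the construction of \cite[Lemma 7.4]{BBL}. Let $c_0=\rho/(2(z_1-z_0))$ and
\[
\omega_*=\min(\omega,\tilde\omega)-c_0h,\qquad E=\{(\bar x,x_N):\omega_*(\bar x)<x_N<\omega(\bar x)\}.
\]
Then $|E|\le(1+c_0)m$. Let $\tilde\phi$ be the identity outside $E$, and let it map each vertical segment $]\omega_*,\omega[$ affinely onto $]\omega_*,\tilde\omega[$. The stretching factor is $(1+c_0)/c_0$ where $\tilde\omega>\omega$, and $c_0/(1+c_0)$ where $\tilde\omega<\omega$. So $\tilde\phi:\Omega\to\tilde\Omega$ and its inverse have bounded gradients, and $\tilde\phi(E)\cap\Omega\subset E$. Moreover,
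\[
|\cS|+|\cS^{-1}|\le c(1+|\nabla\tilde\omega|)^2\ \text{ on }E,\qquad\cS=I\ \text{ a.e.\ outside }E .
\]
Now \eqref{m1} and \eqref{hol} give (i). By (F2) and (F3), they also give the first column of the table.

From now on $|\nabla\tilde\omega|\le M$. The function $h$ is Lipschitz with compact support, so it exceeds half its maximum on a ball of radius $c^{-1}\|h\|_{L^\infty}$. In case (c) the radius can be taken to be $c^{-1}\|h\|_{L^\infty}^{1/2}$. Hence
\begin{equation}\label{hinf}
\|h\|_{L^\infty}\le c\,m^{1/N},\qquad\text{and}\qquad\|h\|_{L^\infty}\le c\,m^{2/(N+1)}\ \text{ in case (c)}.
\end{equation}

\emph{Step 2: the difference of the resolvents.} Put $D=\tilde\cR-\cR$ and
\[
\kappa=\sup_{\|f\|=1}\|\cT Rf\|_{L^2(E)}\le c\,m^{1/2-1/q_1}.
\]
For $f\in L^2(\Omega)$, let $Gf\in\cV$ solve $\ip{\cS\cT Gf}{\cT v}=\ip fv$ for all $v\in\cV$. Then
\[
\ip{\cS\cT(G-R)f}{\cT v}=\ip{(I-\cS)\cT Rf}{\cT v}.
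\]
Choosing $v=(G-R)f$, and then $v=Gf'$, we obtain
\begin{equation}\label{G}
\|\cT Gf\|_{L^2(E)}\le c\kappa\|f\|,\qquad|\ip{(G-R)f}{f'}|\le c\int_E|\cT Rf|\,|\cT Gf'|\,dx .
\end{equation}
Define $J,J_0:L^2(\R^N)\to L^2(\Omega)$ by $Jf=\tilde g\cdot(f\circ\tilde\phi)$ and $J_0f=f|_\Omega$. A change of variables shows that $\tilde\cR=J^*GJ$, while $\cR=J_0^*RJ_0$. Thus
\[
D=J^*(G-R)J+(J-J_0)^*RJ+J_0^*R(J-J_0).
\]
We have $\|(J-J_0)^*u\|\le c\|u\|_{L^2(E)}$ for all $u$. Since $\tilde\phi(E)\cap\Omega\subset E$, we also have $\|(J-J_0)\psi_n\|\le c\|\psi_n\|_{L^2(E)}$. Together with \eqref{G}, this gives $\|D\|\le c\kappa$ and
\begin{align}
\|D\psi_n\|&\le c\|\psi_n\|_{L^2(E)}+c\sup_{\|f\|=1}\int_E|\cT\psi_n|\,|\cT Gf|\,dx\label{D1}\\
&\le c\|\psi_n\|_{L^2(E)}+c\kappa\|\cT\psi_n\|_{L^2(E)}.\label{D2}
\end{align}

\emph{Step 3: passage to powers.} Fix positive integers $i,l$, and let $k\ge i(l+1)$. Expand $(\cR+D)^k-\cR^k$ into products of the contractions $\cR$ and $D$. A product with at least $i$ factors $D$ has trace norm at most $\|D\|_{\cC^i}^i$. Every other product contains $l$ consecutive factors $\cR$ next to a factor $D$, so its trace norm is at most $\|D\cR^l\|_{\cC^1}$.

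By (i), $\|D\|_{\cC^p}\le c$. Hence $\|D\|_{\cC^i}^i\le c\|D\|^{i-p}\le cm$ for large $i$. Therefore
\begin{equation}\label{words}
\|\tilde\cR^k-\cR^k\|_{\cC^1}\le c\,m+c\sum_nr_n^l\|D\psi_n\| .
\end{equation}
Write $c_n$ for any constant of the form $c\,r_n^{-c}$. Since $l$ is arbitrary, it suffices to bound $\|D\psi_n\|$ by $c_n$ times the required function of $m$.

\emph{Step 4: the rates.} By (P) and (F1),
\[
\|\cT\psi_n\|_{L^2(E)}\le c_nm^{1/2-1/q_0},\qquad\|\psi_n\|_{L^2(E)}\le c_nm^{1/2}.
\]
For Dirichlet conditions, Poincar\'e's inequality on vertical segments also gives
\[
\|\psi_n\|_{L^2(E)}\le c\|h\|_{L^\infty}\|\nabla\psi_n\|_{L^2(E)}.
\]
With \eqref{hinf} and \eqref{D2}, these bounds prove (ii). By (F2), (F3) and the Sobolev embedding, (ii) covers case (a) for $N=2$, case (b) for $N\ge3$, and the Neumann entries in cases (b) and (c). Three situations remain.

\emph{Cases (b) and (c), $N=2$.} The embedding $W^{1,2}\subset L^s$ has norm $O(\sqrt s)$, so $\kappa^2\le cs\,m^{1-2/s}$ for $s\ge2$. Take $s=2\log(e+1/m)$ and use \eqref{D2}.

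\emph{Case (c), $N\ge3$.} The set $E$ is foliated by the uniformly Lipschitz graphs of $\omega_*+s(\omega-\omega_*)$, $0<s<1$. On each of them, the trace of $\cT Rf\in W^{1,2}(\Omega)$ is bounded in $L^{2(N-1)/(N-2)}$ by $c\|f\|$. By H\"older's inequality and \eqref{hinf},
\[
\kappa^2\le c\|h\|_{L^{N-1}(W)}\le c\big(m\|h\|_{L^\infty}^{N-2}\big)^{1/(N-1)}\le c\,m^{3/(N+1)}.
\]
For Dirichlet conditions $\|\psi_n\|_{L^2(E)}\le c_nm^{1/2+2/(N+1)}$, and \eqref{D2} gives the stated exponent.

\emph{Case (a), $N\ge3$.} As $q_0>3$, we can choose $s<1/2$ with $(1-s)/q_0<1/6$. Apply (F4) on $\tilde\Omega$ and pull back by $\tilde\phi$, which changes distances to the boundary by bounded factors. This gives $\|d^{-s}\cT Gf\|\le c\|f\|$. The interior gradient estimate and (F1) give $|\cT\psi_n|\le c_n/d$. So the supremum in \eqref{D1} is at most
\[
c\Big(\int_Ed^{2s}|\cT\psi_n|^2\Big)^{1/2}\le c_n\Big(\int_E|\cT\psi_n|^{2-2s}\Big)^{1/2}\le c_nm^{\frac12-\frac{1-s}{q_0}}\le c_nm^{1/3}.\qedhere
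\]
\end{proof}

\subsection{Optimality of the rates}

\begin{theorem}\label{opt}
In cases {\rm(b)} and {\rm(c)}, every entry of the table has the optimal order. In case {\rm(a)} with Dirichlet conditions, no larger exponent is valid for all $\Omega$ and $M$. The resolvent entries just mentioned are optimal even for the $L^2$ distance between the first eigenfunctions.
\end{theorem}

\begin{proof}
We take $A=I$ and $\tilde\Omega\subset\Omega$. Let $\psi,\tilde\psi$ be the positive normalized first eigenfunctions, with eigenvalues $\lambda,\tilde\lambda$. Since $\|\psi-\tilde\psi\|\le c\|\tilde\cR^k-\cR^k\|$ for small $m$, it suffices to consider eigenvalues and eigenfunctions.

\emph{Cases (b) and (c).} The linear rate for eigenvalues is attained by smooth deformations, by Hadamard's formula. For Neumann conditions $\psi$ is constant, so $\|\psi-\tilde\psi\|\ge|\Omega|^{-1/2}m^{1/2}$.

For Dirichlet conditions, let $\Omega$ be smooth with $\omega=0$ near the origin. Let $\eta\ge0$ be a non-zero smooth function supported in $|\bar x|<1/2$. For the dent $\tilde\omega=-\epsilon\eta(\bar x/\epsilon)$ we have $m\asymp\epsilon^N$. Hopf's lemma gives
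\[
\|\psi-\tilde\psi\|\ge\|\psi\|_{L^2(\Omega\setminus\tilde\Omega)}\ge c^{-1}\epsilon^{1+N/2}\asymp m^{1/2+1/N}.
\]
This settles (b) for $N\ge3$.

The dents $\tilde\omega=-\epsilon^2\eta(\bar x/\epsilon)$ are bounded in $C^{1,1}$, and $m\asymp\epsilon^{N+1}$. By the uniform interior ball condition, $|\partial_\nu\tilde\psi|\ge c^{-1}$ on $\partial\tilde\Omega$. Let $z=-x_N\eta_\epsilon$, where $0\le\eta_\epsilon\le1$ is a cut-off equal to $1$ for $|x|\le\epsilon$ whose support shrinks to the origin. Green's formula and $|\tilde\lambda-\lambda|\le cm$ give, for small $\epsilon$,
\[
\int_\Omega(\psi-\tilde\psi)(-\Delta-\lambda)z\,dx=\int_{\partial\tilde\Omega}z\,|\partial_\nu\tilde\psi|\,dS-(\tilde\lambda-\lambda)\int_\Omega\tilde\psi z\,dx\ge c^{-1}m .
\]
For $N\ge3$, a cut-off at scale $\epsilon$ has $\|(\Delta+\lambda)z\|\le c\epsilon^{N/2-1}$. Hence $\|\psi-\tilde\psi\|\ge c^{-1}\epsilon^{N/2+2}\asymp m^{(N+4)/(2N+2)}$. For $N=2$, let $\eta_\epsilon$ be a fixed smooth function of $\log|x|/\log\epsilon$ that vanishes for $|x|\ge\sqrt\epsilon$. Then $\|(\Delta+\lambda)z\|\le c|\log\epsilon|^{-1/2}$, and so $\|\psi-\tilde\psi\|\ge c^{-1}m|\log m|^{1/2}$.

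\emph{Case (a).} Write $\tilde\psi=\ip{\tilde\psi}{\psi}\psi+v$. Since $v\perp\psi$, for small $m$ we have
\begin{equation}\label{gap}
\tilde\lambda-\lambda=\|\nabla v\|^2-\lambda\|v\|^2\ge\Big(1-\frac\lambda{\lambda_2}\Big)\|\nabla v\|^2\ge c^{-1}\int_{\Omega\setminus\tilde\Omega}|\nabla\psi|^2dx
\end{equation}
(compare \cite{K}). Let $N_0=\min(N,3)$ and
\[
K=\{z=(y,x_N)\in\R^{N_0}:x_N<M_0|y|,\ |z|<1\},\qquad\Omega=\,]0,1[^{N-N_0}\times K .
\]
By separation of variables, $\psi$ behaves like $|z|^\nu$ near $z=0$. Here $\nu(\nu+N_0-2)$ is the first Dirichlet eigenvalue of the spherical section of $K$. As $M_0\to\infty$, this section tends to a punctured circle or a punctured sphere. So $\nu\to1/2$ if $N_0=2$, and $\nu\to0$ if $N_0=3$.

Take $\tilde\omega=\min(M_0|y|,\,2M_0|y|-\epsilon\eta)$, where $\eta$ is a fixed cut-off in the first $N-N_0$ variables, and $\eta=1$ if $N\le3$. Then $m\asymp\epsilon^{N_0}$. The removed set contains all points of $\Omega$ with $\eta=1$ and $|z|<\epsilon/(2M_0+1)$. By \eqref{gap},
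\[
\tilde\lambda-\lambda\ge c^{-1}m^{(N_0-2+2\nu)/N_0}.
\]
This exponent tends to $1/2$ for $N=2$ and to $1/3$ for $N\ge3$. Finally, testing both eigenvalue equations with a fixed non-negative function in $C_c^\infty(\Omega)$, supported away from the perturbation, gives $\tilde\lambda-\lambda\le c\|\psi-\tilde\psi\|$.
\end{proof}

We do not claim optimality for Neumann conditions in case (a).

\subsection{Domains with outward cusps}

Let $0<\alpha<1$, and let $\Omega$ be a bounded domain such that
\[
\Omega\,\cap\,]-1,1[^N=\{x\in\,]-1,1[^N:x_N<1-|\bar x|^\alpha\}.
\]
No regularity is required elsewhere. Put $t=1-x_N$, $U_s=\{|\bar x|^\alpha<t<s\}$ and $\Omega_\epsilon=\Omega\setminus\overline{U_\epsilon}$. We consider the Dirichlet Laplacians on $\Omega$ and $\Omega_\epsilon$, and mark the objects of the latter by $\epsilon$.

\begin{theorem}\label{cusp}
Let $p\ge2$, $p>N/2$ and $\beta=\dfrac{2p-1+\alpha}{N-1+\alpha}$. There is $c>0$ such that, for all small $\epsilon$,
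\[
c^{-1}|\Omega\setminus\Omega_\epsilon|^\beta\le\|\cR^{p/2}-\cR_\epsilon^{p/2}\|_{\cC^2}^2\le\sum_n|r_n^p-r_{n,\epsilon}^p|\le c\,|\Omega\setminus\Omega_\epsilon|^\beta .
\]
In particular, each eigenvalue and each eigenprojection converges faster than any power of $|\Omega\setminus\Omega_\epsilon|$.
\end{theorem}

\begin{proof}
Put $k=p/2$ and $\varrho=\epsilon^{1/\alpha}$, so that $|\Omega\setminus\Omega_\epsilon|^\beta\asymp\epsilon\varrho^{2p-1}$. By Jensen's inequality,
\begin{equation}\label{jen}
\ip{\cR^ku}{u}\ge(1+\|\nabla u\|^2)^{-k}\qquad\text{for }u\in W_0^{1,2}(\Omega),\ \|u\|=1 .
\end{equation}

\emph{Step 1: the first two inequalities.} The tip $U_\epsilon$ contains at least $c^{-1}\epsilon/\varrho$ disjoint balls of radius $c^{-1}\varrho$. Their ground states $u_i$ are orthonormal and satisfy $\cR_\epsilon u_i=0$. By \eqref{jen},
\[
\|\cR^k-\cR_\epsilon^k\|_{\cC^2}^2\ge\sum_i\ip{\cR^ku_i}{u_i}^2\ge c^{-1}\epsilon\varrho^{2p-1}.
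\]
Applying \eqref{jen} to the eigenfunctions on $\Omega_\epsilon$ gives $\tr(\cR^k\cR_\epsilon^k)\ge\tr\cR_\epsilon^p$. Hence $\|\cR^k-\cR_\epsilon^k\|_{\cC^2}^2\le\tr\cR^p-\tr\cR_\epsilon^p$.

\emph{Step 2: reduction to the tip.} Let $\tilde\phi$ replace $t$ by $\epsilon+t/2$ on $U_{2\epsilon}$ and be the identity elsewhere. Then $\tilde\phi(\Omega)\subset\Omega_\epsilon\subset\Omega$, so $\tilde r_n\le r_{n,\epsilon}\le r_n$. The eigenvalues of $\cS$ and $w^2$ lie in $[1/2,2]$, and they equal $1$ outside $U_{2\epsilon}$. For bounded Lipschitz $\eta$ we have the identity
\begin{equation}\label{IMS}
\|\nabla(\eta\psi_n)\|^2=\lambda_n\|\eta\psi_n\|^2+\|\psi_n\nabla\eta\|^2 .
\end{equation}
Use \eqref{m1}, and then \eqref{IMS} with a cut-off that is linear in $t$ for $2\epsilon<t<3\epsilon$:
\begin{equation}\label{tip}
\begin{split}
\sum_n|r_n^p-r_{n,\epsilon}^p|&\le c\sum_nr_n^p\int_{U_{2\epsilon}}\big(\psi_n^2+r_n|\nabla\psi_n|^2\big)dx\\
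&\le c\sum_nr_n^p(1+r_n\epsilon^{-2})\int_{U_{3\epsilon}}\psi_n^2\,dx .
\end{split}
\end{equation}

\emph{Step 3: summation.} Let $\mu=\frac12(4\epsilon)^{-1/\alpha}$. Since $\alpha<1$, the product $\mu\epsilon$ grows like a negative power of $\epsilon$.

Suppose first that $\lambda_n\le\mu^2$. Take $\eta=e^{\mu(4\epsilon-t)}-1$ on $U_{4\epsilon}$ and $\eta=0$ elsewhere, so that $|\nabla\eta|^2\le2\mu^2(\eta^2+1)$. Poincar\'e's inequality in the variable $x_1$ gives $\|\nabla(\eta\psi_n)\|^2\ge4\mu^2\|\eta\psi_n\|^2$. Then \eqref{IMS} yields $\|\eta\psi_n\|^2\le2$, and
\[
\int_{U_{3\epsilon}}\psi_n^2\,dx\le2(e^{\mu\epsilon}-1)^{-2}.
\]
These indices contribute less than any power of $\epsilon$ to \eqref{tip}.

If $\lambda_n>\mu^2$, then $r_n\epsilon^{-2}\le1$. The Dirichlet heat kernel is dominated by the free one, so $\sum_{\lambda_n\le\Lambda}\psi_n(x)^2\le c\Lambda^{N/2}$. Summing over dyadic ranges of $\lambda_n$ gives
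\[
\sum_{\lambda_n>\mu^2}r_n^p\psi_n(x)^2\le c\mu^{N-2p}.
\]
Since $|U_{3\epsilon}|\le c\epsilon\varrho^{N-1}$, these indices contribute at most $c\epsilon\varrho^{2p-1}$. This proves the upper bound. The last assertion follows because $p$ can be taken arbitrarily large.
\end{proof}

\end{document}
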